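\documentclass[12pt]{amsart}

\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm,mathtools,bbm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{rems*}{Remarks}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\m}{\mathbf{m}}
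\newcommand{\Log}{\operatorname{Log}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbbm{1}}

\begin{document}

\title{The Erd\H os--Hooley Delta function on the multiplication table}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of magnitude of the Erd\H os--Hooley function $\Delta(n)$ at a typical entry $n$ of the $x\times x$ multiplication table: it is $\log\log x$. We also show that a typical integer $n\le x$ with $\frac{\log\log x}{\log 2}+O(\sqrt{\log\log x})$ prime factors has $\Delta(n)$ larger than the pigeonhole prediction by a factor of order exactly $\log\log x$. The upper bounds come from an exponential moment. The lower bounds come from a procedure that doubles a cluster of divisors while essentially only squaring the density of the places where it occurs.
\end{abstract}

\maketitle

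\section{Introduction}

The densest cluster of divisors of a natural number $n$ is measured by the \emph{Erd\H os--Hooley Delta function}
\[
\Delta(n)\coloneqq\max_{u\in\R}\#\{d|n: e^u<d\le e^{u+1}\},
\]
which goes back to Erd\H os \cite{erdos-delta} and Hooley \cite{hooley}. Put $\Log x\coloneqq\max\{1,\log x\}$ and $\Log_2x\coloneqq\Log(\Log x)$. The mean value of $\Delta$ satisfies
\begin{equation}\label{mean}
x(\Log_2x)^{1+\eta-\eps}\ll_\eps\sum_{n\le x}\Delta(n)\ll x(\Log_2x)^{5/2},
\end{equation}
where $\eta=0.35332\dots$. The lower bound is due to Ford, Koukoulopoulos and Tao \cite{FKT}. The upper bound is due to La Bret\`eche and Tenenbaum \cite{BT-note}, who refined work of Koukoulopoulos and Tao \cite{KT}. For almost all $n$, one has
\begin{equation}\label{normal}
(\Log_2n)^{\eta-o(1)}\le\Delta(n)\le(\Log_2n)^{0.6102\ldots+o(1)},
\end{equation}
by Ford, Green and Koukoulopoulos \cite{FGK} and by La Bret\`eche and Tenenbaum \cite{BT-two}, respectively.

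Behind these estimates lies a comparison between $\Delta$ and a much simpler function. Let $n_{<y}$ be the largest divisor of $n$ composed of primes less than $y$. The logarithms of its $\tau(n_{<y})$ divisors usually lie in an interval of length $O(\Log y)$, so the pigeonhole principle predicts a cluster of size about
\[
\Theta(n)\coloneqq\sup_{y\ge1}\frac{\tau(n_{<y})}{\Log y}.
\]
This quantity is governed by a random walk, and it drives the arguments of both \cite{KT} and \cite{FKT}. The hard part is to find the ratio $\Delta(n)/\Theta(n)$, which accounts for the clusters that form by chance. We determine this ratio, up to a bounded factor, in the critical case where the random walk has no drift.

The critical case is the one that arises in Erd\H os's multiplication table problem \cite{erdos-table}. Let
\[
\CA(x)\coloneqq\{ab: a,b\in\N,\ a,b\le x\}.
\]
Ford \cite[Corollary 3]{ford} proved that
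\begin{equation}\label{ford}
|\CA(x)|\asymp\frac{x^2}{(\Log x)^{\delta}(\Log_2x)^{3/2}},\qquad\delta\coloneqq1-\frac{1+\log\log2}{\log2}=0.08607\dots.
\end{equation}
Thus the entries of the table are sparse, and \eqref{normal} says nothing about them. Our main result gives their typical concentration of divisors.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that, for all $x,\xi\ge1$, we have
\[
\xi^{-1}\Log_2x\le\Delta(n)\le\xi\Log_2x
\]
for all but $O(\xi^{-c}|\CA(x)|)$ integers $n\in\CA(x)$.
\end{theorem}

A typical entry has about $\Log_2x/\log2$ prime factors, but these are arranged in an unusual way, which keeps $\Theta(n)$ bounded. For most integers with this many prime factors, $\log\Theta(n)$ is of order $\sqrt{\Log_2x}$. Nevertheless the ratio $\Delta(n)/\Theta(n)$ has the same size. Write $\CN_k(x)$ for the set of $n\le x$ with exactly $k$ distinct prime factors.

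\begin{theorem}\label{main-2}
There is an absolute constant $c>0$ with the following property. Let $B,\xi\ge1$, let $x$ be sufficiently large in terms of $B$, and let $k$ be an integer with
\[
\Big|k-\frac{\Log_2x}{\log2}\Big|\le B\sqrt{\Log_2x}.
\]
Then
\[
\xi^{-1}\,\Theta(n)\Log_2x\le\Delta(n)\le\xi\,\Theta(n)\Log_2x
\]
for all but $O_B(\xi^{-c}|\CN_k(x)|)$ integers $n\in\CN_k(x)$.
\end{theorem}

Here is an informal account of the proofs. Reveal the prime factors of $n$ in increasing order, those with $\log p\asymp2^j$ appearing at time $j$. The process ends at a time $J\asymp\Log_2x$. In the critical case one prime appears per unit of time on average, so at time $j$ there are roughly $2^j$ divisors, whose logarithms are spread over a range of length roughly $2^j$. Suppose for simplicity that $\Theta(n)$ is bounded. The underlying phenomenon is that the proportion of unit windows containing $r$ divisors decays exponentially in $r$. As there are about $2^J$ windows, the largest cluster then has size of order $J$.

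For the upper bound we integrate $e^{\lambda G(u)}-1$, where $G(u)$ counts the divisors in $(e^u,e^{u+1}]$. This integral is the generating function of the moments $\int G(u)^q\,du$ used in \cite{tenenbaum, HT, KT, BT-note}. Their recursions combine into one quadratic inequality, which a stopping argument controls without any loss of order.

For the lower bound, suppose that at time $j$ the clusters of size $r$ occupy a proportion $2^{-D}$ of the range, where $D$ is a small multiple of $j$. Later primes produce many translates of this set. Their union is still sparse, but its \emph{differences} become evenly spread. Two further primes therefore have a fair chance of making two copies overlap as independent sets would. By time $2j$ this yields clusters of size $2r$ on a proportion at least $2^{-2D-O(j^{3/5})}$ of the range. The ratio $D/j$ has hardly changed, so we can repeat the step, and the cluster size grows linearly with time. The use of Fourier analysis and repeated trials to bring divisors together is due to Maier and Tenenbaum \cite{MT1}; see also \cite{MT3, FGK}. The tensor power arguments of \cite{FGK,FKT} multiply together one cluster from each of several ranges of primes. We instead carry along the measure of the set of \emph{all} clusters of a given size, and this is what produces the exponent $1$.

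\begin{rems*}
(a) The position of the large cluster depends on $n$. A prescribed window behaves differently: a positive proportion of the integers with a divisor in $(y,2y]$ have only one divisor there \cite[Theorem 4]{ford}. Integers with many divisors in a prescribed window are counted by Ford, Gabdullin and Pratt \cite{FGP}.

\medskip

(b) Our lower bound depends on the absence of drift. For unrestricted integers the walk drifts downward, and we obtain no improvement of \eqref{mean} or \eqref{normal} here. Nor do we decide whether $\Delta(n)/\Log_2x$ has a limiting distribution on $\CA(x)$.
\end{rems*}

\section{Notation and basic estimates}\label{notation-sec}

The symbols $O$, $\ll$, $\gg$ and $\asymp$ have their usual meanings. Implied constants are absolute, except that they may depend on $B$ in the proof of Theorem \ref{main-2}. We write $\one\{\CB\}$ for the indicator of an event $\CB$, $\neg\CB$ for its complement, and $\meas$ for Lebesgue measure. The letter $p$ denotes a prime, $\Lambda$ is von Mangoldt's function, and $\tau(n)$ and $\omega(n)$ count the divisors and the distinct prime factors of $n$. Let $\tau^+(n)$ be the number of integers $i$ for which $n$ has a divisor in $[2^i,2^{i+1})$. Every divisor of $mv$ is a divisor of $m$ times a divisor of $v$, and hence
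\begin{equation}\label{submult}
1\le\frac{\Delta(mv)}{\Delta(m)}\le\tau(v),\qquad
1\le\frac{\Theta(mv)}{\Theta(m)}\le\tau(v),\qquad
\tau^+(mv)\le2\tau(v)\tau^+(m).
\end{equation}
Chebyshev's estimate gives
\begin{equation}\label{cheb}
\sum_{q\le y}\Lambda(q)\tau(q)\ll y\qquad(y>0).
\end{equation}

We shall model the prime factors by a Poisson process, as is customary in this subject (compare \cite{EFG, GS}). For a finite set $A\subset(0,\infty)$, define
\[
\sigma(A)\coloneqq\sum_{t\in A}2^t,\qquad
G_A(u)\coloneqq\#\{S\subset A:u<\sigma(S)\le u+1\},\qquad
\Delta(A)\coloneqq\max_{u\in\R}G_A(u).
\]
If $A\subset A'$, then
\begin{equation}\label{conv}
G_{A'}(u)=\sum_{S\subset A'\setminus A}G_A\big(u-\sigma(S)\big),
\end{equation}
and in particular $\Delta(A)\le\Delta(A')$.

Let $\Pi$ be a Poisson process of rate $1$ on $(0,\infty)$. For integers $j\ge0$ put $\Pi_j\coloneqq\Pi\cap(0,j]$. The counts $N_j\coloneqq|\Pi\cap(j-1,j]|$, $j\ge1$, are independent Poisson variables of mean $1$. Given the counts, the points may be generated independently and uniformly in their respective intervals. We set
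\begin{gather*}
W_j\coloneqq|\Pi_j|-j,\qquad M_j\coloneqq\max_{0\le i\le j}W_i,\\
I_j\coloneqq\sum_{0\le i\le j}2^{W_i},\qquad
R_j\coloneqq1+\sum_{1\le i\le j}2^{i-j}N_i,\qquad
\rho_j\coloneqq1+\sum_{1\le i\le j}2^{-i}N_i.
\end{gather*}
Thus $W$ is a random walk with steps of mean $0$ and variance $1$, and
\begin{equation}\label{length}
1+\sigma(\Pi_j)\le2^jR_j.
\end{equation}
For a non-negative function $F$ of $\mathbf N=(N_1,N_2,\dots)$, the form of the Poisson distribution gives
\begin{equation}\label{shift}
\E\big[N_iF(\mathbf N)\big]=\E\big[F(\mathbf N+\mathbf e_i)\big],\qquad
\E\big[N_i(N_i-1)F(\mathbf N)\big]=\E\big[F(\mathbf N+2\mathbf e_i)\big],
\end{equation}
where $\mathbf e_i$ is the $i$-th unit vector.

To pass to integers we use the blocks of primes from \cite{ford}. Let $y_0\coloneqq1$, and for $j\ge1$ let $y_j$ be the largest prime such that
\[
h_j\coloneqq\sum_{y_{j-1}<p\le y_j}\frac1p\le\log2.
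\]
Let $\CS_J$ be the set of square-free integers with no prime factor exceeding $y_J$.

\begin{lemma}[Transference]\label{transfer}
We have $\Log y_j\asymp2^j$. For each $J\ge1$ there is a random integer $\m$, determined by $\Pi_J$, such that
\begin{equation}\label{domination}
\sum_{m\in\CS_J}\frac{f(m)}m\le e^J\,\E\Big[(\log2)^{J+W_J}f(\m)\one\{\m\in\CS_J\}\Big]
\end{equation}
for every $f\ge0$. Whenever $\m\in\CS_J$, we have $\omega(\m)=J+W_J$,
\begin{equation}\label{compare}
\rho_J^{-1}\ll\frac{\Delta(\m)}{\Delta(\Pi_J)}\ll\rho_J,\qquad\Theta(\m)\asymp2^{M_J},
\end{equation}
and
\begin{equation}\label{tauplus}
\tau^+(\m)\ll2^{J+W_J-W_j}R_j\qquad(0\le j\le J).
\end{equation}
\end{lemma}

\begin{proof}
We use the Prime Number Theorem in the form
\begin{equation}\label{pnt}
\sum_{p\le y}\frac1p=\log\log y+c_1+O\big((\log y)^{-2}\big)\qquad(y\ge2).
\end{equation}
By maximality, $0\le\log2-h_j<1/y_j$. In particular $h_j\ge\log2-1/2$, so $y_j$ grows doubly exponentially. It follows that $\sum_{p\le y_j}1/p=j\log2+c_2+O(4^{-j})$ for some constant $c_2$, and \eqref{pnt} gives $\Log y_j\asymp2^j$.

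Cut $(j-1,j]$ into consecutive intervals of lengths $1/(ph_j)$, where $p$ runs through $(y_{j-1},y_j]$ in increasing order. Let $p(t)$ be the prime whose interval contains $t$. Then $\sum_{p\le p(t)}1/p=t\log2+c_2+O(4^{-j})$, so that
\begin{equation}\label{coupling}
\log p(t)=c_32^t+O(2^{-j})\qquad(j-1<t\le j)
\end{equation}
with $c_3=e^{c_2-c_1}$. Put $\m\coloneqq\prod_{t\in\Pi_J}p(t)$. The interval attached to $p$ has length at least $1/(p\log2)$. Hence $\P(\m=m)\ge e^{-J}(\log2)^{-\omega(m)}/m$ for $m\in\CS_J$.

Suppose that $\m$ is square-free. Then $\omega(\m)=|\Pi_J|=J+W_J$, which gives \eqref{domination}. The divisors $d$ of $\m$ correspond to the subsets $S$ of $\Pi_J$, and $\log d=c_3\sigma(S)+O(\rho_J)$ by \eqref{coupling}. A unit window for either of $\log d$ and $\sigma(S)$ thus corresponds to $O(\rho_J)$ unit windows for the other, which is the first part of \eqref{compare}. The part $m'$ of $\m$ composed of primes at most $y_j$ has $2^{j+W_j}$ divisors, and the second part follows since $\Log y_j\asymp2^j$. Finally, $\tau^+(m')\ll1+\log m'\ll2^jR_j$ and $\tau(\m/m')=2^{J-j+W_J-W_j}$, so \eqref{submult} yields \eqref{tauplus}.
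\end{proof}

We also need some standard estimates of ballot type.

\begin{lemma}\label{ballot}
Let $V$ be either $W$ or $-W$, and put $V_n^*\coloneqq\max_{0\le i\le n}V_i$. Let $a,b,n\ge0$ be integers.
\begin{itemize}
\item[(i)] We have $\P(V_n^*\le a)\ll(a+1)(n+1)^{-1/2}$.
\item[(ii)] We have
\[
\P(V_n^*\le a,\ V_n=a-b)\ll\min\Big\{\frac{a+1}{n+1},\ \frac{(a+1)(b+1)}{(n+1)^{3/2}}\Big\}.
\]
\item[(iii)] If $n'=\lfloor n/3\rfloor$ and the event $\CB$ depends only on $\Pi_{n'}$, then
\[
\P(\CB,\ V_n^*\le a,\ V_n=a-b)\ll\frac{b+1}{n+1}\,\P(\CB,\ V_{n'}^*\le a).
\]
\item[(iv)] We have $\E\big[\one\{V_n^*\le0\}\sum_{0\le i\le n}2^{V_i}\big]\ll(n+1)^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is classical, and holds for any fixed random walk whose steps have mean zero and finite positive variance; see \cite{kozlov}.

The event in (iii) imposes three conditions. The first is that $\CB$ holds and $V_{n'}^*\le a$. The second is that $V_{n-i}-V_n\le b$ for all $i\le n'$. This is independent of the first, and has probability $\ll\min\{1,(b+1)(n+1)^{-1/2}\}$ by (i) applied to $-V$. The third is that $V_{n-n'}-V_{n'}$ takes a value determined by the other steps. This has conditional probability $\ll(n+1)^{-1/2}$ by Stirling's formula. Multiplying gives (iii), and also (ii) on taking $\CB$ to be the certain event.

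For (iv) we split the walk at time $i$. By (i) and (ii), the expectation is
\[
\sum_{0\le i\le n}\sum_{b\ge0}2^{-b}\,\P(V_i^*\le0,\ V_i=-b)\,\P(V_{n-i}^*\le b)\ll\sum_{0\le i\le n}\frac1{(i+1)^{3/2}(n-i+1)^{1/2}},
\]
which is $O((n+1)^{-1/2})$.
\end{proof}

\section{Main reduction}

Both theorems follow from two statements about the model. The first holds for every path of the walk.

\begin{proposition}\label{upper}
For any integer $J\ge1$ and any $\xi\ge1$, we have
\[
\P\Big(\Delta(\Pi_J)>2\xi\big(|\Pi_J|+4\big)I_J\ \Big|\ N_1,\dots,N_J\Big)\le\frac{16}\xi.
\]
\end{proposition}

The second says that clusters of linear size form even when the walk is made to stay below a barrier, so that the pigeonhole principle gives nothing. It should be compared with Lemma \ref{ballot}(i).

\begin{proposition}\label{lower}
For any integers $a,J\ge0$ and any $\xi\ge1$, we have
\[
\P\big(M_J\le a,\ \Delta(\Pi_J)<J/\xi\big)\ll\frac{(a+1)^2}{\xi^{1/15}(J+1)^{1/2}}.
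\]
\end{proposition}

We prove these propositions in Sections \ref{sec:upper} and \ref{sec:lower}, and assume them for now. We may suppose that $x$ and $\xi$ are large. Since $\Delta(n)$ and $\Theta(n)$ lie between $1$ and $\tau(n)\le2\sqrt n$, neither theorem has any exceptions when $\xi>2x$. So we may also suppose that $\xi\le2x$.

Let $J$ be the least integer with $y_J\ge x$, so that
\begin{equation}\label{J}
2^J\asymp\log x,\qquad J\log2=\Log_2x+O(1).
\end{equation}
Let $\m$ be as in Lemma \ref{transfer}, write $M=M_J$, and let $T$ be the first time at which $W_T=M$. In both proofs we cut the walk at $T$, a device familiar from branching processes in a random environment \cite{GKV}.

\begin{proof}[Proof of Theorem \ref{main}]
For a non-negative random variable $Z$, write
\[
\Q[Z]\coloneqq J^{3/2}\sum_{a,b\ge0}(3/4)^{a+b}\,\E\big[Z\one\{\CB_{a,b}\}\big],
\qquad\CB_{a,b}\coloneqq\{M=a,\ W_J=a-b\}.
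\]
We shall see that this weighting majorizes the distribution of a random entry of the table. We claim that
\begin{equation}\label{Qmoments}
\Q\big[2^{M/4}\big]\ll1,\qquad\Q\big[2^{-M}I_J\big]\ll1,\qquad\Q\big[R_T^2\big]\ll1.
\end{equation}
The first bound follows from Lemma \ref{ballot}(ii), because $2^{1/4}\cdot3/4<1$. For the second, we sum over the possible values $W_i=a-h$ and apply Lemma \ref{ballot}(ii) before and after time $i$. This gives
\[
\E\big[2^{-M}I_J\one\{\CB_{a,b}\}\big]\ll\sum_{0\le i\le J}\sum_{h\ge0}2^{-h}\frac{(a+1)(h+1)}{(i+1)^{3/2}}\cdot\frac{(h+1)(b+1)}{(J-i+1)^{3/2}}\ll\frac{(a+1)(b+1)}{J^{3/2}}.
\]
For the third, the Cauchy--Schwarz inequality gives $R_j^2\le3(1+\sum_{i\le j}2^{i-j}N_i^2)$. Removing points can only lower the walk, so \eqref{shift} shows that
\[
\E\big[R_j^2\one\{M_j\le a,\ W_j=a\}\big]\ll\sum_{\nu=0}^2\P(M_j\le a,\ W_j=a-\nu)\ll\frac{a+1}{(j+1)^{3/2}}.
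\]
If $T=j$ and $\CB_{a,b}$ holds, then the walk restarted at time $j$ stays non-positive and ends at $-b$. This has probability $\ll(b+1)(J-j+1)^{-3/2}$, independently of the past. Summing over $j$, $a$ and $b$ completes the proof of \eqref{Qmoments}.

By H\"older's inequality, $\Q[I_J^{1/5}]\le\Q[2^{-M}I_J]^{1/5}\Q[2^{M/4}]^{4/5}\ll1$. Now put $J'=\lfloor J/3\rfloor$ and consider the conditions
\begin{equation}\label{three}
I_J\le\xi,\qquad\Delta(\Pi_J)\le2\xi(|\Pi_J|+4)I_J,\qquad\Delta(\Pi_{J'})\ge J'/\xi.
\end{equation}
The first fails on an event of $\Q$-mass $O(\xi^{-1/5})$. The second fails on an event of $\Q$-mass $O(\xi^{-1})$ by Proposition \ref{upper}, since $\CB_{a,b}$ depends only on the counts. For the third, Lemma \ref{ballot}(iii) and Proposition \ref{lower} give
\[
\P\big(\CB_{a,b},\ \Delta(\Pi_{J'})<J'/\xi\big)\ll(a+1)^2(b+1)\,\xi^{-1/15}J^{-3/2}.
\]

When \eqref{three} holds we have $M\le\xi$, and therefore $|\Pi_J|\le J+\xi$ and $\rho_J\le1+\sum_{j\ge1}2^{-j}(j+M)\ll\xi$. Let $C$ be a large absolute constant, and let $\CM$ be the set of $m\in\CS_J$ that violate
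\[
C^{-1}\xi^{-2}J\le\Delta(m)\le C\xi^4J.
\]
By \eqref{compare}, we have $\Q[\one\{\m\in\CM\}]\ll\xi^{-1/15}$. Put $f(m)\coloneqq\one\{m\in\CM\}+1/\xi$. The Cauchy--Schwarz inequality and \eqref{Qmoments} give $\Q[R_Tf(\m)]\ll\xi^{-1/30}$. On $\CB_{a,b}$ we have
\[
(\log2)^{W_J}2^{W_J-M}=(\log2)^a(2\log2)^{-b}\le(3/4)^{a+b}.
\]
Hence \eqref{domination}, \eqref{tauplus} with $j=T$, and \eqref{J} yield
\begin{equation}\label{msum}
\sum_{m\in\CS_J}\frac{\tau^+(m)f(m)}m\ll\frac{(2e\log2)^J}{J^{3/2}}\,\Q\big[R_Tf(\m)\big]\ll\frac{(\log x)^{2-\delta}}{\xi^{1/30}J^{3/2}}.
\end{equation}

It remains to count the entries $n\in\CA(x)$ for which $\Delta(n)$ lies outside $[C^{-1}\xi^{-2}J,C\xi^5J]$. Call these \emph{exceptional}. For each exceptional $n>x^{3/2}$, fix a factorization $n=n_1n_2$ with $n_1,n_2\le x$. Both factors exceed $\sqrt x$, so
\[
1\le\frac4{(\log x)^2}\sum_{q_1|n_1}\sum_{q_2|n_2}\Lambda(q_1)\Lambda(q_2).
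\]
Given $q_1$ and $q_2$, write $n=q_1q_2s^2m$ with $m$ square-free. Then $m\in\CS_J$. By \eqref{submult}, either $m\in\CM$ or $\tau(q_1q_2s^2)>\xi$. In both cases
\[
\tau(q_1)\tau(q_2)\tau(s^2)f(m)\ge1.
\]
The number $n_1/q_1$ divides $s^2m$. If it lies in $[2^i,2^{i+1})$, then $q_1\le x/2^i$ and $q_2\le2^{i+1}x/(s^2m)$. For given $s$ and $m$, there are $\tau^+(s^2m)\le2\tau(s^2)\tau^+(m)$ possible values of $i$. Since $(q_1,q_2,s,m)$ determines $n$, two applications of \eqref{cheb} show that the number of exceptional entries is
\[
\ll x^{3/2}+\frac{x^2}{(\log x)^2}\sum_{s\ge1}\frac{\tau(s^2)^2}{s^2}\sum_{m\in\CS_J}\frac{\tau^+(m)f(m)}m.
\]
By \eqref{msum}, \eqref{ford} and the assumption $\xi\le2x$, this is $O(\xi^{-1/30}|\CA(x)|)$. The theorem follows on replacing $\xi$ by a small constant multiple of $\xi^{1/5}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
This time let $\CM$ be the set of $m\in\CS_J$ that violate
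\[
C^{-1}\xi^{-4}J\le\Delta(m)/\Theta(m)\le C\xi^3J,
\]
where $C$ is again a large absolute constant. We claim that
\begin{equation}\label{bridge}
\P(\m\in\CM,\ W_J=w)\ll\xi^{-1/16}J^{-1/2}
\end{equation}
uniformly for integers $w\le J$.

For $0\le j\le J$, write $l=J-j$. If $T=j$, then the two independent events
\[
\CU_j\coloneqq\{W_i\le W_j\text{ for }0\le i\le j\},\qquad\CV_j\coloneqq\{W_i\le W_j\text{ for }j\le i\le J\}
\]
both hold. The reversed walk $(W_{j-i}-W_j)_{i\le j}$ has the law of $-W$. So Lemma \ref{ballot} gives, uniformly in $v$,
\begin{equation}\label{UV}
\begin{aligned}
\P(\CU_j)&\ll(j+1)^{-1/2},&\qquad\P(\CU_j,\ W_j=v)&\ll(j+1)^{-1},\\
\P(\CV_j)&\ll(l+1)^{-1/2},&\qquad\P(\CV_j,\ W_J-W_j=v)&\ll(l+1)^{-1}.
\end{aligned}
\end{equation}
We use the left-hand bound for the shorter piece of the walk and the right-hand bound for the longer piece. This shows that the values $T=j$ with $\min\{j,l\}+1<J/\xi$ contribute $O(\xi^{-1/2}J^{-1/2})$ to \eqref{bridge}.

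Consider the remaining $j$. The set $\Pi'\coloneqq\{t-j:t\in\Pi_J\setminus\Pi_j\}$ has the law of $\Pi_l$. Let $\CU_j'$ be the part of $\CU_j$ on which
\[
R_j+\sum_{0\le i\le j}2^{W_i-W_j}>\xi,
\]
and let $\CV_j'$ be the part of $\CV_j$ on which
\[
\sum_{j\le i\le J}2^{W_i-W_j}>\xi\qquad\text{or}\qquad\Delta(\Pi')<l/\xi.
\]
For $1\le i\le j$, \eqref{shift} and Lemma \ref{ballot}(i) give $\E[N_i\one\{\CU_j\}]\le\P(M_j\le W_j+1)\ll(j+1)^{-1/2}$. Together with Lemma \ref{ballot}(iv), Markov's inequality and Proposition \ref{lower}, this shows that
\[
\P(\CU_j')\ll\xi^{-1}(j+1)^{-1/2},\qquad\P(\CV_j')\ll\xi^{-1/15}(l+1)^{-1/2}.
\]
We combine each of these with the right-hand bound in \eqref{UV} for the other piece. The cases in which $T=j$ and one of $\CU_j'$, $\CV_j'$ holds then contribute
\[
\ll\xi^{-1/15}\sum_{\substack{j+l=J\\ \min\{j,l\}+1\ge J/\xi}}\bigg(\frac1{(j+1)^{1/2}(l+1)}+\frac1{(j+1)(l+1)^{1/2}}\bigg)\ll\frac{\log\xi}{\xi^{1/15}J^{1/2}}
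\]
to \eqref{bridge}. Moreover, $\P(W_J=v)\ll J^{-1/2}$ for every $v$, and hence $\E[\rho_J\one\{W_J=w\}]\ll J^{-1/2}$ by \eqref{shift}. At a further cost of $O(\xi^{-1}J^{-1/2})$, we may therefore assume that $\rho_J\le\xi$ and, by Proposition \ref{upper}, that $\Delta(\Pi_J)\le2\xi(|\Pi_J|+4)I_J$.

In the cases that are left we have $I_J\le2\xi2^M$ and $|\Pi_J|\le2J$, so $\Delta(\Pi_J)\ll\xi^22^MJ$. For a lower bound we argue as in \cite[Lemma 3.1]{FKT}. With $j=T$, there are $\Delta(\Pi')$ subsets of $\Pi_J\setminus\Pi_j$ whose values of $\sigma$ lie in an interval of length $2^j$. Join each of them to each of the $2^{j+M}$ subsets of $\Pi_j$. By \eqref{length}, the resulting values of $\sigma$ are covered by at most $2^{j+1}R_j$ unit windows. Since $\Delta(\Pi')\ge\max\{1,l/\xi\}\gg J/\xi^2$, we obtain
\[
\Delta(\Pi_J)\ge\frac{2^M\Delta(\Pi')}{2R_j}\gg\xi^{-3}2^MJ.
\]
By \eqref{compare}, these two bounds exclude $\m\in\CM$. This proves \eqref{bridge}.

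Now call $n\in\CN_k(x)$ exceptional if $\Delta(n)/\Theta(n)$ lies outside $[C^{-1}\xi^{-5}J,C\xi^4J]$, and put $f(m)\coloneqq\one\{m\in\CM\}+1/\xi$. If $n>\sqrt x$, then $1\le\frac2{\log x}\sum_{q|n}\Lambda(q)$. Given a prime power $q|n$, write $n=qs^2m$ with $m\in\CS_J$. Then $\omega(m)=k-\nu$ with $0\le\nu\le\omega(s)+1$. If $n$ is exceptional, then $\tau(q)\tau(s^2)f(m)\ge1$ by \eqref{submult}. By \eqref{cheb}, \eqref{domination} and \eqref{bridge}, the number of exceptional $n>\sqrt x$ is therefore
\[
\ll\frac x{\log x}\sum_{s\ge1}\frac{\tau(s^2)}{s^2}\sum_{0\le\nu\le\omega(s)+1}\ \sum_{\substack{m\in\CS_J\\ \omega(m)=k-\nu}}\frac{f(m)}m\ll\frac x{\log x}\cdot\frac{e^J(\log2)^k}{\xi^{1/16}J^{1/2}}.
\]
On the other hand, $k=J+O(\sqrt J)$. The Sathe--Selberg theorem \cite[Chapter II.6]{tenenbaum-book}, \eqref{J} and Stirling's formula thus give
\[
|\CN_k(x)|\asymp\frac x{\log x}\cdot\frac{(\Log_2x)^{k-1}}{(k-1)!}\asymp\frac x{\log x}\cdot\frac{(J\log2)^k}{k!}\asymp\frac x{\log x}\cdot\frac{e^J(\log2)^k}{J^{1/2}}.
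\]
As $\xi\le2x$, there are $O(\xi^{-1/16}|\CN_k(x)|)$ exceptional integers in all. We conclude by replacing $\xi$ by a small constant multiple of $\xi^{1/5}$.
\end{proof}

\section{Proof of Proposition \ref{upper}}\label{sec:upper}

Throughout this section we condition on $N_1,\dots,N_J$. Put $k\coloneqq|\Pi_J|$ and $\lambda\coloneqq1/(\xi I_J)$, and note that $\lambda\le1$. Generate $\Pi_J$ from independent points $t_1,\dots,t_k$, where $t_i$ is uniform in $(j_i-1,j_i]$ and $j_1\le\dots\le j_k$. Then $2^{t_i}$ has a density bounded by $4\cdot2^{-j_i}$. If $j_i=j$, then $i\le j+W_j$, and therefore
\begin{equation}\label{geometric}
\sum_{1\le i\le k}2^{i-j_i}\le2I_J.
\end{equation}

For $0\le i\le k$, define
\[
\varphi_i(u)\coloneqq\exp\big(\lambda G_{\{t_1,\dots,t_i\}}(u)\big)-1,\qquad Y_i\coloneqq2^{-i}\int_\R\varphi_i(u)\,du.
\]
We have $Y_0=e^\lambda-1\le2\lambda$. By \eqref{conv},
\[
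\varphi_i(u)=\varphi_{i-1}(u)+\varphi_{i-1}(u-2^{t_i})+\varphi_{i-1}(u)\varphi_{i-1}(u-2^{t_i}).
\]
Integrating over $u$, and then averaging over $t_i$, we find that $Y_i\ge Y_{i-1}$ and
\begin{equation}\label{quadratic}
\E\big[Y_i-Y_{i-1}\,\big|\,t_1,\dots,t_{i-1}\big]\le2^{-i}\cdot4\cdot2^{-j_i}\big(2^{i-1}Y_{i-1}\big)^2=2^{i-j_i}Y_{i-1}^2.
\end{equation}

If $Y_k>4\lambda$, then
\[
\sum_{1\le i\le k}(Y_i-Y_{i-1})\one\{Y_{i-1}\le4\lambda\}>2\lambda.
\]
By \eqref{geometric} and \eqref{quadratic}, the left-hand side has expectation at most $32\lambda^2I_J$. Markov's inequality now gives
\[
\P(Y_k>4\lambda)\le16\lambda I_J=16/\xi.
\]

Suppose that $Y_k\le4\lambda$. One half of an extremal unit window contains at least $\Delta(\Pi_J)/2$ subset sums. Hence $G_{\Pi_J}\ge\Delta(\Pi_J)/2$ on an interval of length $1/2$, and so
\[
\tfrac12\big(e^{\lambda\Delta(\Pi_J)/2}-1\big)\le2^kY_k\le2^{k+2}.
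\]
Thus $\Delta(\Pi_J)\le2(k+4)/\lambda$, which proves the proposition.

\section{Proof of Proposition \ref{lower}}\label{sec:lower}

For a finite set $A\subset(0,\infty)$ and an integer $r\ge1$, let
\[
E_r(A)\coloneqq\{u\in\R:G_A(u)\ge r\}\subset[-1,\sigma(A))
\]
be the set of positions of clusters of size at least $r$. Adding points to $A$ creates translates of this set, and we first note that the Delta function limits their overlap.

\begin{lemma}\label{spread}
Let $A\subset A'$, and put
\[
g(u)\coloneqq\sum_{S\subset A'\setminus A}\one\big\{u-\sigma(S)\in E_r(A)\big\}.
\]
Then $g\le\Delta(A')$ everywhere, and $g$ vanishes outside $E_r(A')$. Consequently,
\[
\meas E_r(A')\ge\frac{2^{|A'\setminus A|}\meas E_r(A)}{\Delta(A')}.
\]
\end{lemma}

\begin{proof}
By \eqref{conv} we have $rg\le G_{A'}$, which gives the first two assertions. Integrating $g$ gives the third.
\end{proof}

Define the \emph{deficit} $D(j,r)\in(-\infty,\infty]$ by
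\[
\meas E_r(\Pi_j)=2^{j-D(j,r)}.
\]
Let $\CG_j$ be the event that
\[
\max_{i\le2j}|W_i|\le j^{3/5}\qquad\text{and}\qquad\Delta(\Pi_{2j})\le4^{j^{3/5}}.
\]
By the Chernoff bound for Poisson variables, the first condition fails with probability $O(j^{-3})$. When it holds, we have $I_{2j}\le(2j+1)2^{j^{3/5}}$ and $|\Pi_{2j}|\le3j$. Proposition \ref{upper} with $\xi=j^3$ thus shows that
\begin{equation}\label{regular}
\P(\neg\CG_j)\ll j^{-3}.
\end{equation}

The following lemma is the heart of the argument.

\begin{lemma}[Doubling]\label{doubling}
Let $j$ be a sufficiently large integer, and let $r\ge1$. Let $\CF_{j,r}$ be the event that $\CG_j$ holds, that $D(j,r)\le j/50$, and that
\[
D(2j,2r)>2D(j,r)+11j^{3/5}.
\]
Then $\P(\CF_{j,r}\mid\Pi_j)\ll j^{-1/6}$, uniformly in $r$ and $\Pi_j$.
\end{lemma}

We first deduce Proposition \ref{lower}. If $\xi$ is bounded, then it follows from Lemma \ref{ballot}(i). If $\xi>J$, then the event in question is empty. So assume that $\xi$ is large and $\xi\le J$. Put $j_\nu\coloneqq2^\nu\lfloor\xi/8\rfloor$, and let $n$ be the largest integer with $j_n\le J/2$. Then $n\ge2$ and $2^n>J/\xi$.

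Suppose that $\CG_{j_\nu}$ holds and $\CF_{j_\nu,2^\nu}$ fails for every $0\le\nu<n$, and write $d_\nu\coloneqq D(j_\nu,2^\nu)/j_\nu$. Lemma \ref{spread} with $A=\emptyset$ and $r=1$ gives $\meas E_1(\Pi_{j_0})\ge2^{j_0+W_{j_0}}/\Delta(\Pi_{j_0})$, so that $d_0\le3j_0^{-2/5}$. If $\nu<n$ and $d_\nu\le1/50$, then $d_{\nu+1}\le d_\nu+6j_\nu^{-2/5}$. These increments sum to $O(\xi^{-2/5})$, so by induction $d_\nu\le1/50$ for all $\nu\le n$. In particular $E_{2^n}(\Pi_{j_n})$ is non-empty, and
\[
\Delta(\Pi_J)\ge2^n>J/\xi.
\]

It remains to bound the probability that this supposition fails while $M_J\le a$. Let $j=j_\nu$ and $r=2^\nu$ with $\nu<n$, so that $2j\le J/2$. By Lemma \ref{ballot}(i),
\[
\P(M_J\le a\mid\Pi_{2j})\ll\one\{M_j\le a\}\,\frac{a+1+|W_{2j}|}{J^{1/2}}.
\]
The events $\CG_j$ and $\CF_{j,r}$ depend only on $\Pi_{2j}$. Since $\E[W_{2j}^2]=2j$, the Cauchy--Schwarz inequality and \eqref{regular} give
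\[
\P(M_J\le a,\ \neg\CG_j)\ll\frac{a+1}{jJ^{1/2}}.
\]
On $\CF_{j,r}$ we have $|W_{2j}|\le j^{3/5}$. Hence Lemmas \ref{ballot}(i) and \ref{doubling} give
\[
\P(M_J\le a,\ \CF_{j,r})\ll\frac{a+1}{j^{1/2}}\cdot\frac1{j^{1/6}}\cdot\frac{(a+1)j^{3/5}}{J^{1/2}}=\frac{(a+1)^2}{j^{1/15}J^{1/2}}.
\]
Summing over $\nu$ proves Proposition \ref{lower}.

\begin{proof}[Proof of Lemma \ref{doubling}]
We condition on $\Pi_j$ throughout, and write $D=D(j,r)$. We may assume that $D\le j/50$ and $|\Pi_j|\le2j$, since otherwise $\CF_{j,r}$ cannot occur.

For $j\le i\le2j$, let $g_i$ be the function in Lemma \ref{spread} with $A=\Pi_j$ and $A'=\Pi_i$. Its integral is $2^{i+W_i-W_j-D}$. Define the probability densities
\[
f_i\coloneqq\frac{g_i}{2^{i+W_i-W_j-D}},\qquad\Psi_i(h)\coloneqq\int_\R f_i(u)f_i(u-h)\,du.
\]
The function $\Psi_i$ is even, and by \eqref{length} it vanishes for $|h|>2^iR_i$. We measure how evenly it is spread by
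\[
X_i\coloneqq2^i\int_\R\Psi_i(h)^2\,dh,
\]
and we claim that
\begin{equation}\label{flat}
\E\big[X_i^{1/2}\big]\ll1\quad\text{and}\quad\E[R_i]\ll1\qquad(3j/2\le i\le2j).
\end{equation}

The second bound holds because $\E[R_i]\le3+2^{j-i}|\Pi_j|$. For the first, write $\widehat f(\theta)=\int f(u)\exp(\sqrt{-1}\,\theta u)\,du$. Plancherel's identity gives
\[
X_i=\frac{2^i}{2\pi}\int_\R|\widehat{f_j}(\theta)|^4\prod_{t\in\Pi_i\setminus\Pi_j}\cos^4(\theta2^{t-1})\,d\theta.
\]
As $f_j$ is the uniform density on $E_r(\Pi_j)$, we have $|\widehat{f_j}|\le1$ and $\int|\widehat{f_j}|^2=2\pi\cdot2^{D-j}$. If $t$ is uniform in $(l-1,l]$, then the identity $\cos^4z=\frac38+\frac12\cos2z+\frac18\cos4z$ and an integration by parts give
\[
\E\big[\cos^4(\theta2^{t-1})\big]=\frac38+O\Big(\frac1{|\theta|2^l}\Big).
\]
This is at most $2/5$ when $|\theta|\ge C2^{-l}$, for a suitable absolute constant $C$. Now condition on the counts $\mathbf N$ as well. If $j\le l\le i$ and $|\theta|\ge C2^{-l}$, then the product of cosines has conditional expectation at most $(2/5)^{|\Pi_i\setminus\Pi_l|}$. We split the integral into the range $|\theta|<C2^{-i}$, the ranges $C2^{-l}\le|\theta|<C2^{1-l}$ with $j<l\le i$, and the range $|\theta|\ge C2^{-j}$. This gives
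\[
\E[X_i\mid\mathbf N]\ll\sum_{j<l\le i}2^{i-l}(2/5)^{|\Pi_i\setminus\Pi_l|}+2^{D}\,2^{i-j}(2/5)^{|\Pi_i\setminus\Pi_j|}.
\]
The variable $|\Pi_i\setminus\Pi_l|$ is Poisson with mean $i-l$, and
\[
\tfrac12\log2+\sqrt{2/5}-1=-0.0209\ldots<-\tfrac1{50}.
\]
Hence the square root of $2^{i-l}(2/5)^{|\Pi_i\setminus\Pi_l|}$ has expectation at most $e^{-(i-l)/50}$. By Jensen's inequality and the subadditivity of the square root,
\[
\E\big[X_i^{1/2}\big]\ll\sum_{j<l\le i}e^{-(i-l)/50}+2^{j/100}e^{-(i-j)/50}\ll1
\]
when $i\ge3j/2$. This proves \eqref{flat}.

Next we look for two points that align two copies of $E_r(\Pi_i)$. Let $K=2^\kappa$ be the power of two in $[j^{1/3},2j^{1/3})$, and put
\[
i_\nu\coloneqq\lceil3j/2\rceil+\nu(\kappa+2).
\]
Let $Q$ be the largest integer with $i_Q\le2j$, so that $Q\asymp j/\log j$. We make one trial for each $0\le\nu<Q$. Write $i=i_\nu$ and $l=i_{\nu+1}$, and call the trial \emph{admissible} if $X_i\le K$ and $R_i\le K$. This depends only on $\Pi_i$. By \eqref{flat}, each trial is inadmissible with probability $O(K^{-1/2})$. So, by Markov's inequality, at least $Q/2$ trials are admissible with probability $1-O(j^{-1/6})$.

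For an admissible trial, the set
\[
H\coloneqq\big\{h\in\R:\Psi_i(h)\ge2^{-i}/(4K)\big\}
\]
is a symmetric subset of $[-K2^i,K2^i]=[-2^{l-2},2^{l-2}]$. The integral of $\Psi_i$ over the complement of $H$ is at most $1/2$. By the Cauchy--Schwarz inequality, $1/4\le K2^{-i}\meas H$, that is,
\[
\meas H\ge2^i/(4K).
\]
Call the trial \emph{successful} if it is admissible, the interval $(l-1,l]$ contains exactly two points $t,t'$ of $\Pi$, and $2^t-2^{t'}\in H$. If $t$ and $t'$ are independent and uniform in $(l-1,l]$, then $2^t$ and $2^{t'}$ have density at least $2^{-l}$ on $(2^{l-1},2^l]$. Their difference therefore has density at least $2^{-l-2}$ on $H$. Thus, given $\Pi_i$, an admissible trial succeeds with probability at least
\[
\frac1{2e}\cdot2^{-l-2}\cdot\frac{2^i}{4K}=\frac1{128eK^2}\eqqcolon\beta.
\]

The outcome of trial $\nu$ is determined by $\Pi_{i_{\nu+1}}$. It follows that the indicator that no trial has yet succeeded, divided by $(1-\beta)^s$ where $s$ is the number of admissible trials made so far, is a supermartingale. So the probability that at least $Q/2$ trials are admissible and none succeeds is at most $(1-\beta)^{Q/2}$. Since $\beta Q\gg j^{1/3}/\log j$, some trial succeeds with probability $1-O(j^{-1/6})$.

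Finally, we check that a successful trial rules out $\CF_{j,r}$. Let $i,t,t'$ come from such a trial, and put $A\coloneqq\Pi_i\cup\{t,t'\}$. By \eqref{conv},
\[
G_A(u)\ge G_{\Pi_i}(u-2^t)+G_{\Pi_i}(u-2^{t'}).
\]
By Lemma \ref{spread}, the set $E_{2r}(A)$ thus contains every $u$ with $f_i(u-2^t)f_i(u-2^{t'})>0$. The same lemma gives $g_i\le\Delta(\Pi_{2j})$, and hence
\[
\meas E_{2r}(A)\ge\frac{\Psi_i(2^t-2^{t'})}{\|f_i\|_\infty^2}\ge\frac{2^{i+2W_i-2W_j-2D}}{4K\Delta(\Pi_{2j})^2}.
\]
The set $\Pi_{2j}\setminus A$ has $2j-i+W_{2j}-W_i-2$ elements. A last application of Lemma \ref{spread} yields
\[
\meas E_{2r}(\Pi_{2j})\ge2^{2j-2D}\cdot\frac{2^{W_{2j}+W_i-2W_j}}{16K\Delta(\Pi_{2j})^3}.
\]
On $\CG_j$, the fraction is at least $2^{-10j^{3/5}}/(16K)\ge2^{-11j^{3/5}}$, since $j$ is large. So $D(2j,2r)\le2D+11j^{3/5}$, and the lemma is proved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT-two}
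R.~de la Bret\`eche and G.~Tenenbaum,
\emph{Two upper bounds for the Erd\H os--Hooley Delta-function.}
Sci. China Math. 66 (2023), no.~12, 2683--2692.

\bibitem{BT-note}
\bysame,
\emph{Note on the mean value of the Erd\H os--Hooley Delta-function.}
Acta Arith. 219 (2025), 379--394.

\bibitem{EFG}
S.~Eberhard, K.~Ford and B.~Green,
\emph{Permutations fixing a $k$-set.}
Int. Math. Res. Not. IMRN (2016), no.~21, 6713--6731.

\bibitem{erdos-table}
P.~Erd\H os,
\emph{An asymptotic inequality in the theory of numbers} (Russian).
Vestnik Leningrad. Univ. 15 (1960), no.~13, 41--49.

\bibitem{erdos-delta}
\bysame, \emph{Problem 218.}
Canad. Math. Bull. 16 (1973), 463.

\bibitem{ford}
K.~Ford,
\emph{The distribution of integers with a divisor in a given interval.}
Ann. of Math. (2) 168 (2008), 367--433.

\bibitem{FGP}
K.~Ford, M.~R.~Gabdullin and K.~Pratt,
\emph{Integers with many divisors in a dyadic interval.}
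Preprint (2026), arXiv:2611.15534.

\bibitem{FGK}
K.~Ford, B.~Green and D.~Koukoulopoulos,
\emph{Equal sums in random sets and the concentration of divisors.}
Invent. Math. 232 (2023), no.~3, 1027--1160.

\bibitem{FKT}
K.~Ford, D.~Koukoulopoulos and T.~Tao,
\emph{A lower bound on the mean value of the Erd\H os--Hooley Delta function.}
arXiv:2308.11987.

\bibitem{GKV}
J.~Geiger, G.~Kersting and V.~A.~Vatutin,
\emph{Limit theorems for subcritical branching processes in random environment.}
Ann. Inst. H. Poincar\'e Probab. Statist. 39 (2003), no.~4, 593--620.

\bibitem{GS}
B.~Green and M.~Sawhney,
\emph{The proportion of permutations fixing a $k$-set.}
Preprint (2026).

\bibitem{HT}
R.~R.~Hall and G.~Tenenbaum,
\emph{Divisors.}
Cambridge Tracts in Mathematics, 90. Cambridge University Press, Cambridge, 1988.

\bibitem{hooley}
C.~Hooley,
\emph{On a new technique and its applications to the theory of numbers.}
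Proc. London Math. Soc. (3) 38 (1979), no.~1, 115--151.

\bibitem{KT}
D.~Koukoulopoulos and T.~Tao,
\emph{An upper bound on the mean value of the Erd\H os--Hooley Delta function.}
Proc. Lond. Math. Soc. (3) 127 (2023), no.~6, 1865--1885.

\bibitem{kozlov}
M.~V.~Kozlov,
\emph{On the asymptotic behavior of the probability of non-extinction for critical branching processes in a random environment.}
Theory Probab. Appl. 21 (1976), no.~4, 791--804.

\bibitem{MT1}
H.~Maier and G.~Tenenbaum,
\emph{On the set of divisors of an integer.}
Invent. Math. 76 (1984), no.~1, 121--128.

\bibitem{MT3}
\bysame,
\emph{On the normal concentration of divisors. II.}
Math. Proc. Cambridge Philos. Soc. 147 (2009), no.~3, 513--540.

\bibitem{tenenbaum}
G.~Tenenbaum,
\emph{Sur la concentration moyenne des diviseurs.}
Comment. Math. Helv. 60 (1985), no.~3, 411--428.

\bibitem{tenenbaum-book}
\bysame,
\emph{Introduction to analytic and probabilistic number theory.}
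Third edition. Graduate Studies in Mathematics, 163. American Mathematical Society, Providence, RI, 2015.

\end{thebibliography}
\end{document}
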